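\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

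\begin{document}

\title[Regular polygonal forms of arbitrary rank]{Regular polygonal forms of arbitrary rank over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic polynomial is regular if it represents every number that it represents locally. We prove that no totally real number field admits a regular $m$-gonal form in four or more variables when $m\ge 13$. We also prove that for each $d$ there are only finitely many similarity classes of regular $m$-gonal forms, counting together all $m\ge5$, all ranks $n\ge 3$ and all totally real fields of degree $d$. For $m=4$, neither the rank, nor the coefficients, nor the field can be bounded. Finally, we bound the reduced conductor of an arbitrary regular quadratic polynomial of rank at least four in terms of the degree of the field alone.
\end{abstract}
\maketitle

\section{Introduction}

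The theorems of Lagrange, Gauss and Cauchy on sums of squares, triangular numbers and polygonal numbers describe quadratic polynomials whose values are restricted only by congruences and by size. One would like to know how often this happens, over $\Z$ and over other rings of integers. Let $K$ be a totally real number field of degree $d$ with ring of integers $\OO$. For $m\ge3$ and totally positive $a_1,\dots,a_n\in\OO$, the \emph{$m$-gonal form} of \emph{rank} $n$ with coefficients $a=(a_1,\dots,a_n)$ is
\[
\triangle_{m,a}(x):=\sum_{i=1}^{n}a_ip_m(x_i),\qquad p_m(x):=\frac{(m-2)x^2-(m-4)x}{2},
\]
with $x\in\OO^n$. More generally, by a \emph{quadratic polynomial} of rank $n$ we mean a function $f(x)=Q(x)+\ell(x)+f(0)$ from an $\OO$-lattice $L$ of rank $n$ to $K$, where $Q$ is a totally positive definite quadratic form and $\ell$ is linear. Dickson \cite{Dickson} introduced the following notion for quadratic forms. We use its extension to polynomials due to Chan and Ricci \cite{CR}, which is also the definition of He and Kane \cite{HK}.

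\begin{defn}\label{def:regular}
An element of $K$ is \emph{locally represented} by $f$ if it is a value of $f$ on $L\otimes\OO_\fp$ for every prime ideal $\fp$, and on $L\otimes_\sigma\R$ for every real place $\sigma$. We call $f$ \emph{regular} if every locally represented element lies in $f(L)$.
\end{defn}

Most of what is known concerns three variables over $\Z$. There are at most $913$ classes of primitive regular ternary quadratic forms, by work of Jagy, Kaplansky and Schiemann \cite{JKS}. Chan and Oh \cite{CO} proved finiteness for ternary triangular forms, and Chan and Ricci \cite{CR} for ternary polynomials of any fixed conductor. He and Kane \cite{HK} then showed that regular ternary $m$-gonal forms do not exist for large $m$, and M.~Kim \cite{MKim} obtained the explicit bound $m\le712$. In higher rank, B.~M.~Kim and Park \cite{KimPark} bounded $m$ in terms of $n$. Over number fields, Chan and Icaza \cite{CI} proved finiteness for regular ternary quadratic forms over a fixed totally real field, and Kala and Park \cite{KalaPark} showed that regular quadratic lattices of a given rank are rare over real quadratic fields.

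All of these results fix the rank, and for quadratic forms (the case $m=4$) finiteness soon fails. There are infinitely many primitive regular quaternary forms over $\Z$ \cite{Earnest}, there are regular forms of every rank $n\geq 4$, and infinitely many real quadratic fields have a universal, hence regular, diagonal form of rank $8$ \cite{BMKim}. In this paper we show that none of this happens for $m\ge5$. Our first result is a bound on $m$ that depends on neither the rank nor the field.

\begin{thm}\label{thm:order}
If some totally real number field admits a regular $m$-gonal form of rank $n\ge4$, then $m\le 9$ or $m=12$.
\end{thm}

Regular quaternary $m$-gonal forms exist over $\Z$ for every $m\le7$ (see Remark \ref{re:examples}), so only $m=8,9,12$ are left undecided.

Call two $m$-gonal forms \emph{similar} if one is obtained from the other by multiplying all coefficients by the same totally positive element of $K$, and each $a_i$ by the square of a unit $\varepsilon_i\equiv1\pmod{2(m-2)}$. The second operation is an invertible affine change of the variable $x_i$ followed by the addition of a constant, so similarity preserves regularity.

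\begin{thm}\label{thm:finite}
For each $d\ge1$ there are only finitely many similarity classes of regular $m$-gonal forms, where $m$ ranges over all integers $m\geq5$, the rank ranges over all $n\ge3$, and the field ranges over all totally real fields of degree $d$.
\end{thm}

In particular, all but finitely many totally real fields of degree $d$ have no regular $m$-gonal form with $m\ge5$ and $n\geq 3$, however many variables are allowed. For $d=1$ and $n=3$ we recover the theorem of He and Kane.

The method also applies to polynomials that are not diagonal. Let $\fq$ be the fractional ideal generated by $Q(L)$, and let $\fl$ be the one generated by $Q(L)$ and $\ell(L)$. We call the integral ideal
\[
\fc(f):=\fq\fl^{-1}
\]
the \emph{reduced conductor} of $f$. It is the largest modulus to which $f$ is linear once common factors are removed. For an $m$-gonal form it is generated by $(m-2)/\gcd(2,m)$. The usual conductor cannot be bounded in arbitrary rank, since $x_1^2+\dots+x_4^2+ax_5^2+x_5$ is regular over $\Z$ and has conductor $2a$. The reduced conductor can.

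\begin{thm}\label{thm:conductor}
Let $f$ be a regular quadratic polynomial of rank $n\ge4$ over a totally real field of degree $d$. Then $\fc(f)$ is not divisible by any rational integer greater than $11$, and $\Nm\fc(f)\le(64d^2)^d$.
\end{thm}

\begin{re}
Over $\Z$, the papers \cite{KimPark,MKim} require only the nonnegative locally represented integers to be represented. Under that convention every universal form is regular, so by Cauchy's theorem there is no bound on $m$ independent of the rank. For $K\ne\Q$, the values of $f$ are dense in its real range at each single place, and Definition \ref{def:regular} is the natural one.

We do not know whether Theorem \ref{thm:finite} holds for $m=3$, or whether the degree can be bounded for those $m\geq5$ that Theorem \ref{thm:order} allows.
\end{re}

The arguments of \cite{Dickson,HK} use inert primes to exhibit a small integer that is missed by a binary subform. This is not available when the rank is unbounded, and we argue as follows instead. After completing the square, Watson's transformations show that a regular polynomial of rank at least four represents \emph{all} totally positive elements of a coset $\Gamma$ of some ideal $\fn$. For an $m$-gonal form, the difference of any two of the representing vectors has norm in $\frac{m-2}{2}\fn$. If $m$ is large, such a norm yields a totally positive element of $\Gamma$ lying below the smallest one, which proves Theorem \ref{thm:order}. For Theorem \ref{thm:finite} we use that every coordinate of a representing vector is nonzero. This forces the dual lattice of $\fn$ to contain an element of nearly the least possible norm, and that is incompatible with the divisibility above once the discriminant of $K$ is large.

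Elements of minimal trace were used by Siegel \cite{Siegel} in his work on sums of squares, and recently in the proof of Kitaoka's conjecture \cite{KKOY}. Pairing the values of a form with the codifferent is an idea from the study of universal forms; see Yatsyna \cite{Yatsyna}. To obtain estimates that do not depend on the discriminant we use McMullen's theorem on well-rounded lattices \cite{McMullen}.

Section \ref{sec:cosets} contains the global arguments, all of which concern the totally positive elements of a coset. In Section \ref{sec:local} we attach such a coset to a regular polynomial. The three theorems are proved in Section \ref{sec:bounds}.

\section{Totally positive elements of a coset}\label{sec:cosets}

We embed $K$ in $\R^d$ by its real places, multiply coordinatewise, and extend the trace $\Tr$ and the norm $\Nm$ to $\R^d$. The Euclidean length is denoted by $|\cdot|$. We write $x\succ x'$ (resp.\ $x\succeq x'$) if every coordinate of $x-x'$ is positive (resp.\ nonnegative), and $A^+:=\{x\in A:x\succ0\}$. Let $\Delta$ be the discriminant and $\fd$ the different of $K$. If $\fn$ is a fractional ideal and $y\succ 0$ is in $\R^d$, then $y\fn$ is a lattice of covolume $\Nm(y)\Nm(\fn)\sqrt\Delta$ whose dual is $y^{-1}(\fn\fd)^{-1}$. We use Minkowski's second theorem and the transference theorems \cite{Cassels} freely. Unless stated otherwise, implied constants depend only on $d$.

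\begin{defn}
Let $\Gamma\subseteq K$ be a coset of a fractional ideal $\fn$, and let $\fb$ be a fractional ideal. A \emph{$\fb$-realization} of $\Gamma$ is a map $u$ from $\Gamma^+$ to a totally positive definite quadratic space $(V,Q)$ over $K$, of any dimension, such that
\[
Q(u(z))=z\quad\text{and}\quad Q\big(u(z)-u(z')\big)\in\fb\qquad\text{for all }z,z'\in\Gamma^+.
\]
\end{defn}

We write $B$ for the symmetric bilinear form with $B(x,x)=Q(x)$.

Choose $y\succ0$ in $\R^d$ such that $\tau(x):=\Tr(yx)$ is injective on $K$; this excludes only countably many hyperplanes. For every coset $\Gamma$ of a fractional ideal, $\tau$ attains its minimum on $\Gamma^+$ at exactly one point, which we call the \emph{least} element of $\Gamma^+$.

\begin{lem}\label{lem:descent}
Let $c\ge4$ be rational, and let $u$ be a $c\fn$-realization of a coset $\Gamma$ of $\fn$. Let $z$ and $\eta$ be the least elements of $\Gamma^+$ and $\fn^+$, and put $Y_j:=u(z+j\eta)-u(z)$. Then
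\begin{equation}\label{eq:rigid}
Q(Y_j)=c\eta\quad\text{and}\quad 2B(u(z),Y_j)=(j-c)\eta\qquad(j=1,2).
\end{equation}
Moreover, $c<3+2\sqrt2$.
\end{lem}

\begin{proof}
Let $j\in\{1,2\}$. The vectors $u(z+j\eta)$ and $u(z)$ have different norms, so their sum and their difference are both nonzero. Hence $\eta':=Q(Y_j)/c$ lies in $\fn^+$, and the parallelogram law gives
\[
c\eta'=Q(Y_j)\prec 2z+2(z+j\eta)\preceq 4(z+\eta).
\]
As $c\ge4$, it follows that $z+\eta-\eta'\in\Gamma^+$. The minimality of $z$ gives $\tau(\eta')\le\tau(\eta)$, and the minimality of $\eta$ then gives $\eta'=\eta$. Since $j\eta=2B(u(z),Y_j)+Q(Y_j)$, this proves \eqref{eq:rigid}.

By \eqref{eq:rigid} with $j=1$ and the Cauchy--Schwarz inequality at each place,
\[
z\succeq\frac{(c-1)^2}{4c}\,\eta .
\]
If $(c-1)^2>4c$, then $z-\eta\in\Gamma^+$, contrary to the minimality of $z$. Thus $(c-1)^2\le4c$, and the rational number $c$ is less than $3+2\sqrt2$.
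\end{proof}

\begin{re}
The value $c=5$ occurs. The polynomial $\frac52\sum_{i=0}^4x_i^2+\sum_{i=0}^4ix_i$ on $\{x\in\Z^5:\sum x_i=0\}$ gives the sizes of the $5$-core partitions and takes every nonnegative integer value \cite{GKS}. Its real minimum is $-1$, so it yields a $5\Z$-realization of $\Gamma=\Z$.
\end{re}

A lattice in $\R^d$ is \emph{well-rounded} if its shortest nonzero vectors span $\R^d$. McMullen \cite{McMullen} proved that a compact orbit of the positive diagonal group in the space of lattices of covolume one contains a well-rounded lattice. The orbit of a fractional ideal is compact by Dirichlet's unit theorem, so we have the following.

\begin{prop}[McMullen]\label{prop:McMullen}
For every fractional ideal $\fn$ there is $y\succ0$ in $\R^d$ such that all successive minima of $y\fn$ equal $1$.
\end{prop}

Such a lattice has covering radius at most $\sqrt d/2$. Its covolume is at most $1$ by Hadamard's inequality, and at least $d^{-d/2}$ because the open cubes of side $d^{-1/2}$ centered at its points are disjoint.

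\begin{lem}\label{lem:index}
If a coset $\Gamma$ of $\fn$ has a $\fb$-realization $u$, then $\Nm\fb\le(32d^2)^d\Nm\fn$.
\end{lem}

\begin{proof}
Take $y$ as in Proposition \ref{prop:McMullen} and put $r:=\sqrt d$. Choose $z_0\in\Gamma$ such that all coordinates of $yz_0$ lie in $[r/2,3r/2]$. For $1\le i\le d$ choose $z_i\in\Gamma$ such that the $i$-th coordinate of $yz_i$ lies in $[27dr/2,29dr/2]$ and the others lie in $[r/2,3r/2]$. Put $A_i:=yQ(u(z_i)-u(z_0))\in y\fb$. By the triangle inequality at each place, the $i$-th coordinate of $A_i$ lies in $[6dr,26dr]$ and the others lie in $[0,6r]$. The matrix with rows $A_1,\dots,A_d$ is therefore strictly diagonally dominant, with row sums at most $32dr$. Its determinant is nonzero and at most $(32dr)^d$, so the covolume of $y\fb$ is at most $(32dr)^d$. The covolume of $y\fn$ is at least $r^{-d}$.
\end{proof}

In rank three we will have to avoid finitely many primes. For a finite set $T$ of prime ideals such that $\Gamma\subseteq\fn_\fp$ for all $\fp\in T$, put
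\[
\Gamma_T^+:=\{z\in\Gamma^+: z\notin\fp\fn_\fp\text{ for all }\fp\in T\}.
\]
The next lemma plays the role that \cite[Proposition 4.1]{HK} plays over $\Z$.

\begin{lem}\label{lem:sieve}
Let $y\succ0$ and let $\lambda$ be the last successive minimum of $y\fn$. Then $\Gamma_T^+$ contains at least two elements $z$ with $|yz|\ll4^{|T|}\lambda$.
\end{lem}

\begin{proof}
Choose a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\fn$ with $|y\omega_i|\ll\lambda$. For an integer $H\ge1$ we can choose $z_0\in\Gamma$ such that the $H^d$ elements $z=z_0+\sum k_i\omega_i$ with $0\le k_i<H$ are all totally positive and satisfy $|yz|\ll H\lambda$. A coset of a subgroup of index $N$ in $\Z^d$ has $H^d/N+O(H^{d-1})$ points in $[0,H)^d$, uniformly in the subgroup, as one sees from a triangular basis. By inclusion-exclusion, the number of our elements that lie in $\Gamma_T^+$ is
\[
H^d\prod_{\fp\in T}\Big(1-\frac1{\Nm\fp}\Big)+O\big(2^{|T|}H^{d-1}\big).
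\]
The product is at least $2^{-|T|}$, so this number is at least $2$ for some $H\ll4^{|T|}$.
\end{proof}

The following lemma is where we will use that an $m$-gonal form is diagonal.

\begin{lem}\label{lem:line}
Let $a\in K^+$, let $\fb$ be a fractional ideal and let $R>0$. Suppose that for every $z\in\Gamma_T^+$ there is $w\in K^\times$ with $aw^2\in\fb$ and $aw^2\preceq Rz$. Then there is $\gamma\in K^\times$ such that $\gamma\fn\fd$ is an integral ideal and
\[
\Nm(\gamma\fn\fd)\,\frac{\Nm\fb}{\Nm\fn}\ll\big(4^{|T|}R\big)^d.
\]
In particular, $\Nm\fb/\Nm\fn\ll(4^{|T|}R)^d$.
\end{lem}

\begin{proof}
The set $\fw:=\{w\in K:aw^2\in\fb\}$ is a fractional ideal with $a\fw^2\subseteq\fb$. By Proposition \ref{prop:McMullen} there is $y\succ0$ such that all successive minima of $\sqrt{ya}\,\fw$ equal $1$. This lattice has covolume at most $1$, so
\begin{equation}\label{eq:covol}
\Nm(y)\Nm(\fb)\Delta\le1.
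\end{equation}
For every $z\in\Gamma_T^+$ we have $R\Tr(yz)\ge|\sqrt{ya}\,w|^2\ge1$. By Lemma \ref{lem:sieve}, the last successive minimum of $y\fn$ is therefore $\gg(4^{|T|}R)^{-1}$. By transference there is a nonzero $\gamma\in(\fn\fd)^{-1}$ with $|\gamma/y|\ll4^{|T|}R$. Hence
\[
\Nm(\gamma\fn\fd)\ll\big(4^{|T|}R\big)^d\Nm(y)\Nm(\fn)\Delta,
\]
and the lemma follows from \eqref{eq:covol}.
\end{proof}

Finally, we show that such a $\gamma$ restricts the field. No bound on the dimension of $V$ is needed.

\begin{lem}\label{lem:field}
Fix $d$, a real number $E\geq 1$, a rational prime $p$ and a positive integer $t$ prime to $p$. Only finitely many totally real fields $K$ of degree $d$ have a fractional ideal $\fn$ with the following two properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Some coset $\Gamma$ of $\fn$ has a $(p/t)\fn$-realization $u$.
\item For some $\gamma\in K^\times$, the ideal $\gamma\fn\fd$ is integral of norm at most $E$.
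\end{enumerate}
\end{lem}

\begin{proof}
Otherwise, by Hermite's theorem, there is a sequence of such fields with $\Delta\to\infty$. In this proof $O(1)$ and $o(1)$ refer to that sequence, and we pass to subsequences freely.

\smallskip
\noindent(a) We first find a subspace along which $\gamma\fn$ becomes dense.

The product of the successive minima of $\OO$ is $\asymp\sqrt\Delta$, and the first minimum is at most $\sqrt d$. We may thus assume that the first $k$ minima are bounded and the others tend to infinity, where $1\le k<d$. Let $F$ be the $\Q$-span of independent elements realizing the first $k$ minima. Any bounded sequence of algebraic integers of our fields eventually lies in $F$. Hence $F$ contains $1$ and is closed under multiplication, so it is a proper subfield of $K$. Its discriminant is bounded, so we may assume that $F$ is a fixed field.

Let $\pi:\R^d\to F\otimes\R=\R^k$ be the linear extension of $\Tr_{K/F}$. Its kernel $W$ is the orthogonal complement of $F\otimes\R$ in $\R^d$. Since $\OO_F$ is a primitive sublattice of $\OO$, we have $\pi(\fd^{-1})=\fd_F^{-1}$, and $\fd^{-1}\cap W$ is the dual of the orthogonal projection of $\OO$ to $W$. The minimum of this projection tends to infinity, because a bounded nonzero vector in it would lift to a bounded element of $\OO\setminus F$. By transference, the covering radius of $\fd^{-1}\cap W$ in $W$ is $o(1)$.

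With $e:=\Nm(\gamma\fn\fd)\le E$ we have $e\fd^{-1}\subseteq\gamma\fn\subseteq\fd^{-1}$. Consequently the covering radius $\rho$ of $\gamma\fn\cap W$ in $W$ is $o(1)$, and we may assume that $\ff:=\pi(\gamma\fn)$ is a fixed lattice in $\R^k$. The set $\pi(\gamma\Gamma)$ is a coset of $\ff$.

\smallskip
\noindent(b) We next construct elements of $\Gamma^+$ near the boundary of the positive cone.

Let $\Sigma$ be a set of real places of $K$ containing exactly one place above each real place of $F$. Suppose that $\xi\in\pi(\gamma\Gamma)$ satisfies
\begin{equation}\label{eq:xi}
\xi=O(1)\quad\text{and}\quad\sgn(\sigma(\gamma))\,\sigma(\xi)\ge1\quad\text{for all }\sigma\in\Sigma.
\end{equation}
Every coset of $p\ff$ in $\pi(\gamma\Gamma)$ contains such a $\xi$. Let $x\in\R^d$ be the point with $\pi(x)=\xi$ and $x_\sigma=2\rho\sgn(\sigma(\gamma))$ for $\sigma\notin\Sigma$. Then $x_\sigma=\sigma(\xi)+o(1)$ for $\sigma\in\Sigma$. The fiber of $\gamma\Gamma$ over $\xi$ is a coset of $\gamma\fn\cap W$, so it contains a point $\gamma z$ within distance $\rho$ of $x$. Far enough along the sequence, $\gamma z$ has the same signs as $\gamma$. We have therefore found $z\in\Gamma^+$ with
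\begin{equation}\label{eq:face}
\pi(\gamma z)=\xi,\qquad \sigma(\gamma z)=\begin{cases}O(1)&\text{if }\sigma\in\Sigma,\\ o(1)&\text{if }\sigma\notin\Sigma.\end{cases}
\end{equation}

\smallskip
\noindent(c) We now derive a contradiction.

As $F\ne K$, there are two disjoint sets $\Sigma$ and $\Sigma'$ as in (b). Choose $\xi_1,\xi_2$ satisfying \eqref{eq:xi} for $\Sigma$ with $\xi_2-\xi_1\notin p\ff$, and let $z_1,z_2$ be the corresponding elements in \eqref{eq:face}. Let $z_0$ be an element constructed in the same way for $\Sigma'$. Put
\[
Y:=u(z_2)-u(z_1),\qquad Y':=u(z_1)-u(z_0),\qquad\beta:=2B(Y,u(z_0)).
\]
The norms of $Y$, $Y'$ and $Y+Y'$ lie in $(p/t)\fn$, and hence
\begin{equation}\label{eq:beta}
z_2-z_1-\beta=Q(Y)+2B(Y,Y')\in(p/t)\fn .
\end{equation}
In particular $\beta\in t^{-1}\fn$. By the Cauchy--Schwarz inequality,
\[
\beta^2\preceq4Q(Y)z_0\preceq8(z_1+z_2)z_0 .
\]
Since $\Sigma$ and $\Sigma'$ are disjoint, \eqref{eq:face} shows that $\gamma\beta=o(1)$. But $\pi(\gamma\beta)$ lies in the fixed lattice $t^{-1}\ff$, so eventually $\pi(\gamma\beta)=0$. Multiplying \eqref{eq:beta} by $\gamma$ and applying $\pi$ gives $t(\xi_2-\xi_1)\in p\ff$. As $p\nmid t$, this contradicts the choice of $\xi_1$ and $\xi_2$.
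\end{proof}

\section{Local representation over $\OO_\fp$}\label{sec:local}

\subsection{Notation and setup}
Let $f$ be a quadratic polynomial on a lattice $L$ of rank $n$, and put $V:=KL$. There is a unique $v\in V$ with $\ell(x)=2B(v,x)$, and $f(x)$ differs from $Q(x+v)$ by a constant. Put $M:=v+L$, and denote completions by a subscript $\fp$. We use regularity only in the following form:
\begin{equation}\label{eq:regular}
\text{if $z\in K^+$ and $z\in Q(M_\fp)$ for every $\fp$, then $z\in Q(M)$.}
\end{equation}

Suppose that for every $\fp$ we are given a coset $D_\fp\subseteq K_\fp$ of a nonzero fractional ideal $\fn_\fp$ of $\OO_\fp$, with $D_\fp=\OO_\fp$ for almost all $\fp$. Let $\fn$ be the fractional ideal of $\OO$ with completions $\fn_\fp$. By the Chinese remainder theorem,
\begin{equation}\label{eq:Gamma}
\Gamma:=\{z\in K:z\in D_\fp\text{ for all }\fp\}
\end{equation}
is a coset of $\fn$. Our task is to choose the $D_\fp$.

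\subsection{Watson transformations}
The proof of the next lemma iterates a form of Watson's transformation \cite{Watson}; see \cite{CE} for lattices and \cite{CR} for cosets. We keep the original coset throughout and only restrict the values under consideration.

\begin{lem}\label{lem:Watson}
Let $\fp$ be a prime ideal.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $n\ge4$, then $Q(M_\fp)$ contains a coset $D_\fp$ of a nonzero fractional ideal $\fn_\fp$ such that $2Q(u-u')\in\fc(f)\fn_\fp$ for all $u,u'\in M_\fp$ with $Q(u),Q(u')\in D_\fp$.
\item If $n\ge3$ and $v\in L_\fp$, then there is a nonzero fractional ideal $\fn_\fp$ such that $L'_\fp:=\{x\in L_\fp:Q(x)\in\fn_\fp\}$ is a lattice, and either $Q(L'_\fp)=\fn_\fp$ or
\begin{equation}\label{eq:aniso}
n=3,\quad Q(L'_\fp)\supseteq\fn_\fp\setminus\fp\fn_\fp,\quad\ord_\fp\fn_\fp\not\equiv\ord_\fp\det V\pmod2.
\end{equation}
\end{enumerate}
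For almost all $\fp$ we may take $D_\fp=\fn_\fp=\OO_\fp=Q(M_\fp)$.
\end{lem}

\begin{proof}
We construct decreasing cosets $M_j=v_j+L_j$, starting from $M_0=M_\fp$. Let $\fl_j$ be the ideal generated by $Q(L_j)$ and $2B(v_j,L_j)$; it does not depend on the choice of $v_j\in M_j$. The construction will preserve the identities
\begin{equation}\label{eq:invariant}
\begin{aligned}
M_j&=\{u\in M_0:Q(u)\in Q(v_j)+\fl_j\},\\
L_j&=\{x\in L_0:Q(x)\in\fl_j\},
\end{aligned}
\end{equation}
which are clear for $j=0$. Let $\nu$ generate $\fl_j$, and write
\[
g(x):=\nu^{-1}\big(Q(v_j+x)-Q(v_j)\big)=q(x)+h(x)\qquad(x\in L_j),
\]
with $q$ quadratic and $h$ linear. Put $b(x,w):=q(x+w)-q(x)-q(w)$. There are three cases.

\smallskip
\noindent(a) \emph{There are $x,w\in L_j$ such that $q(w)\in\fp$ and $b(x,w)+h(w)$ is a unit.} By Hensel's lemma, $s\mapsto g(x+sw)$ maps $\OO_\fp$ onto itself. We stop, and take $\fn_\fp:=\fl_j$ and $D_\fp:=Q(v_j)+\fn_\fp$.

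\smallskip
\noindent(b) \emph{Case {\rm(a)} fails, and the linear form $b(x,\cdot)+h$ is nonzero modulo $\fp$ for every $x\in L_j$.} Then $h$ does not vanish on the radical of $b$ modulo $\fp$. If $\fp$ were odd, $q$ would vanish on that radical and we would be in case (a). So $\fp\mid2$. As $h$ is nonzero modulo $\fp$, Hensel's lemma shows that $g$ takes every value in $\fp$. We stop, and take $\fn_\fp:=\fp\fl_j$ and $D_\fp:=Q(v_j)+\fn_\fp$.

\smallskip
\noindent(c) \emph{Neither {\rm(a)} nor {\rm(b)} holds.} After changing $v_j$ within $M_j$ we have $h\equiv0\pmod\fp$. As (a) fails, $q(w)\in\fp$ implies $b(L_j,w)\subseteq\fp$. Hence $L_{j+1}:=\{w\in L_j:q(w)\in\fp\}$ is a lattice, and it is also the set of $x\in L_j$ with $g(x)\in\fp$. Put $M_{j+1}:=v_j+L_{j+1}$. Then $\fl_{j+1}\subseteq\fp\fl_j$, and \eqref{eq:invariant} holds for $j+1$.

\smallskip
Suppose that the construction stops at step $j$. If $Q(u),Q(u')\in D_\fp$, then $u,u'\in M_j$ by \eqref{eq:invariant}, so $Q(u-u')\in\fl_j$ and $2Q(u-u')\in\fn_\fp$. This proves (i) when $\fp\nmid\fc(f)$. If $\fp\mid\fc(f)$, then (a) holds for $j=0$, and $Q(u-u')\in\fq_\fp=\fc(f)\fn_\fp$. If $v\in L_\fp$, we take $v_j=0$ at every step. Then (b) never occurs, and (ii) holds with $L'_\fp=L_j$ and $Q(L'_\fp)=\fn_\fp$. For almost all $\fp$, the coset $M_\fp$ is a unimodular lattice of rank at least $3$ and $\fp$ is odd, so (a) holds for $j=0$ with $\fl_0=\OO_\fp$.

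Now suppose that the construction never stops, so that $\fp\nmid\fc(f)$ and $\bigcap_j\fl_j=0$. Every isotropic vector of $L_0$ lies in every $L_j$. If $V_\fp$ were isotropic, there would be two such vectors $x,x'$ with $B(x,x')\ne0$, and $Q(x+x')$ would be a nonzero element of every $\fl_j$. So $V_\fp$ is anisotropic and $n\le4$. The compact sets $M_j$ have a common point $u_0$. If $\fl_j=\fp^k\fl_0$, then $\fp^{\lceil k/2\rceil}L_0\subseteq L_j$ by \eqref{eq:invariant}, whence $2B(u_0,L_0)\subseteq\fp^{\lfloor k/2\rfloor}\fl_0$. Letting $j\to\infty$ gives $u_0=0$, that is, $M_\fp=L_\fp$.

As $V_\fp$ is anisotropic, $\{x\in V_\fp:Q(x)\in\fp^k\}$ is a lattice \cite[91:1]{OMeara}, and it lies in $L_\fp$ for large $k$. We take $D_\fp=\fn_\fp=\fp^k$ for such a $k$. If $n=4$, then $V_\fp$ represents all of $K_\fp$, which gives (i) and (ii). If $n=3$, then $V_\fp$ represents every $\alpha$ for which $-\alpha\det V$ is not a square (see \cite[\S63]{OMeara} for both facts). Choosing $k\not\equiv\ord_\fp\det V\pmod2$ gives \eqref{eq:aniso}.
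\end{proof}

\subsection{Representation by $m$-gonal forms}
Let $m\ge5$ and $c:=(m-2)/2$. For $f=\triangle_{m,a}$ we have
\[
L=\OO^n,\qquad Q(x)=c\sum_{i=1}^na_ix_i^2,\qquad v=-\frac{m-4}{2(m-2)}(1,\dots,1).
\]
For $u=(u_1,\dots,u_n)\in M$ put $w_i:=2(m-2)u_i$. The coordinates of $v$ are rational numbers in $(-1/2,0)$, so
\begin{equation}\label{eq:w}
w_i\in\OO\setminus\{0\}\qquad\text{and}\qquad\sum_{i=1}^na_iw_i^2=8(m-2)Q(u).
\end{equation}
Let $\fa$ be the ideal generated by $a_1,\dots,a_n$. Let $S$ be the set of prime ideals dividing $2(m-2)$ if $4\nmid m$, and the set of those dividing $c$ if $4\mid m$.

For $\fp\in S$ we have $p_m(\OO_\fp)\supseteq\OO_\fp$. Indeed, if $c\in\fp\OO_\fp$, we apply Hensel's lemma to $p_m(x)=cx^2-(c-1)x$. Otherwise $m$ is odd and $\fp\mid2$, and we apply it to $p_m(2x)=2(m-2)x^2-(m-4)x$. We put
\[
\fn_\fp:=\fa_\fp,\qquad D_\fp:=Q(v)+\fa_\fp\subseteq Q(M_\fp)\qquad(\fp\in S).
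\]
For $\fp\notin S$, the number $c$ is a unit at $\fp$ and $v\in L_\fp$. We take $\fn_\fp$ from Lemma \ref{lem:Watson}(ii) and put $D_\fp:=\fn_\fp$. Let $T$ be the finite set of $\fp\notin S$ for which $Q(L'_\fp)\ne\fn_\fp$. It is empty if $n\ge4$. Define $\fn$ and $\Gamma$ as in \eqref{eq:Gamma}.

\begin{prop}\label{prop:polygonal}
Let $\triangle_{m,a}$ be regular, with $m\geq5$ and $n\ge3$. Then $\Gamma_T^+\subseteq Q(M)$. If $u,u'\in M$ and $Q(u),Q(u')\in\Gamma$, then the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $Q(u-u')\in c\fn$.
\item We have $a_iw_i^2\in\fn$ for every $i$.
\item If $4\nmid m$, then $a_i(u_i-u_i')^2\in\fn$ for every $i$.
\end{enumerate}
Each of these inclusions holds at a given prime $\fp$ as soon as $Q(u),Q(u')\in D_\fp$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:regular} and \eqref{eq:aniso}. At $\fp\in S$, all three inclusions hold because $w_i$ and $u_i-u_i'$ are integral. At $\fp\notin S$, the vectors $u$, $u'$ and $u-u'$ lie in the lattice $L'_\fp$, which gives (i). This lattice is stable under changing the sign of one coordinate. Subtracting, we see that $4ca_ix_i^2\in\fn_\fp$ for every $x\in L'_\fp$. Taking $x=u$ gives (ii). If $4\nmid m$, then $\fp$ is odd, and taking $x=u-u'$ gives (iii).
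\end{proof}

\section{Bounding $m$, the coefficients and the discriminant}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:conductor}]
Choose the $D_\fp$ by Lemma \ref{lem:Watson}(i) and define $\Gamma$ by \eqref{eq:Gamma}. By \eqref{eq:regular}, each $z\in\Gamma^+$ equals $Q(u(z))$ for some $u(z)\in M$, and $u$ is a $\frac12\fc(f)\fn$-realization of $\Gamma$. Lemma \ref{lem:index} gives $\Nm\fc(f)\le(64d^2)^d$. If a rational integer $k\ge12$ divided $\fc(f)$, then $u$ would be a $(k/2)\fn$-realization with $k/2>3+2\sqrt2$, contrary to Lemma \ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Suppose that $m\ge10$, so that $c\ge4$. Since $T$ is empty, Proposition \ref{prop:polygonal} provides a $c\fn$-realization $u:\Gamma^+\to M$. Lemma \ref{lem:descent} gives $c<3+2\sqrt2$, and so $m\le13$.

It remains to exclude $m\in\{10,11,13\}$. Let $z,\eta,Y_1,Y_2$ be as in Lemma \ref{lem:descent}, and write $u(z)=(u_1,\dots,u_n)$ and $Y_j=(Y_{j,1},\dots,Y_{j,n})$. By \eqref{eq:rigid} we have $\eta=\sum_ia_iY_{j,i}^2$. Every summand lies in $\fn^+\cup\{0\}$ by Proposition \ref{prop:polygonal}(iii). As $\eta$ is the least element of $\fn^+$, the vector $Y_j$ has just one nonzero coordinate, say in position $i=i(j)$. The second identity in \eqref{eq:rigid} now gives
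\begin{equation}\label{eq:coordinate}
u_{i}=\frac{j-c}{2c}\,Y_{j,i}\qquad\text{and}\qquad ca_{i}u_{i}^2=\frac{(c-j)^2}{4c}\,\eta .
\end{equation}
If $m=10$, then $c=4$, and \eqref{eq:coordinate} with $j=2$ gives $u_i\in\frac14\OO$. This is impossible because $u_i\in-\frac38+\OO$. If $m=11$ or $13$, then $c=9/2$ or $11/2$. By \eqref{eq:coordinate} we have $i(1)\ne i(2)$, and so
\[
z\succeq\frac{(c-1)^2+(c-2)^2}{4c}\,\eta\succ\eta .
\]
Then $z-\eta\in\Gamma^+$, contrary to the minimality of $z$.
\end{proof}

\begin{re}\label{re:examples}
For $3\le m\le7$ the form $\triangle_{m,(1,1,1,1)}$ is regular over $\Z$. Its real minimum $-(m-4)^2/(2(m-2))$ exceeds $-1$, so it suffices to see that it represents every integer $N\ge0$. This is classical for $m\le6$; see \cite{Guy}. For $m=7$, choose $b\in\{-3,-1,1,3,5\}$ with $b\equiv N\pmod5$ and put $s:=(2N+3b)/5$. Then $s$ is odd, and $b^2<4s$ unless $N\in\{0,2,5,7\}$. By Cauchy's lemma there are four integers with sum $b$ and sum of squares $s$, and they represent $N=(5s-3b)/2$. The four remaining values are sums of at most two of $p_7(1)=1$, $p_7(-1)=4$ and $p_7(2)=7$.
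\end{re}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\triangle_{m,a}$ be regular with $m\ge5$ and $n\ge3$ over a field of degree $d$, and let $\fn,\Gamma,S,T$ be as in Proposition \ref{prop:polygonal}. Here ``bounded'' means bounded in terms of $d$. By \eqref{eq:w}, we may apply Lemma \ref{lem:line} with $a=a_i$ and $R=8(m-2)$, and with any $\fb$ that contains $a_iw_i^2$ whenever $Q(u)\in\Gamma_T^+$. By Proposition \ref{prop:polygonal}(ii), $\fb=\fn$ is such an ideal. Comparing the parities of valuations, we see that for these $u$ we even have
\begin{equation}\label{eq:parity}
a_iw_i^2\in\fp\fn\qquad\text{if }\ord_\fp a_i\not\equiv\ord_\fp\fn\pmod 2.
\end{equation}

\smallskip
\noindent(a) We first bound $m$, $n$ and $\ft:=\prod_{\fp\in T}\fp$.

Take $y$ for $\fn$ as in Proposition \ref{prop:McMullen}. By Lemma \ref{lem:sieve} there are distinct $z,z'\in\Gamma_T^+$ with $|yz|,|yz'|\ll4^{|T|}$. Let $u,u'\in M$ represent them. Then $Q(u-u')/c$ is a nonzero element of $\fn$, and $Q(u-u')\preceq2(z+z')$. Also, each $a_iw_i^2$ lies in $\fn^+$, so $\Tr(ya_iw_i^2)\ge1$. Using \eqref{eq:w}, we obtain
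\begin{equation}\label{eq:mn}
m\ll4^{|T|}\qquad\text{and}\qquad n\le 8(m-2)\Tr(yz)\ll 16^{|T|}.
\end{equation}
If $T$ is not empty, then $n=3$. For each $\fp\in T$, \eqref{eq:aniso} shows that the condition in \eqref{eq:parity} holds for at least one $i$. Hence there is an $i$ for which we may take $\fb=\ft'\fn$, where $\ft'\mid\ft$ and $\Nm\ft'\ge(\Nm\ft)^{1/3}$. Lemma \ref{lem:line} and \eqref{eq:mn} give
\[
(\Nm\ft)^{1/3}\ll\big(4^{|T|}m\big)^d\ll16^{d|T|}.
\]
At most $d$ prime ideals lie above each rational prime, so $16^{d|T|}\ll(\Nm\ft)^{1/4}$. Therefore $\Nm\ft$ is bounded, and so are $|T|$, $m$ and $n$.

\smallskip
\noindent(b) We next show that $K$ lies in a finite set.

Lemma \ref{lem:line} with $\fb=\fn$ gives $\gamma\in K^\times$ such that $\gamma\fn\fd$ is integral of bounded norm. The same is then true of $\gamma\fn_1\fd$, where $\fn_1:=\ft\fn$. Let $\Gamma_1$ be a coset of $\fn_1$ that meets $\Gamma_T^+$. Then $\Gamma_1^+\subseteq\Gamma_T^+$, so $\Gamma_1$ has a $c\fn$-realization by Proposition \ref{prop:polygonal}.

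Since $m\ge5$, the numerator of $c$ has a prime factor $p$. Every prime ideal above $p$ lies in $S$, so $p\nmid\Nm\ft$. Let $t$ be the product of $\Nm\ft$ and the denominator of $c$. Then $p\nmid t$ and $c\fn\subseteq(p/t)\fn_1$. By (a) there are only finitely many possibilities for $p$ and $t$. Lemma \ref{lem:field}, applied to $\fn_1$, leaves only finitely many fields $K$.

\smallskip
\noindent(c) We finally bound the coefficients.

Fix a prime ideal $\fp$. Choose $i$ and $j$ for which $\ord_\fp a_i$ is largest and $\ord_\fp a_j$ is smallest, and put $e:=\ord_\fp(a_i/a_j)$. We claim that $(\Nm\fp)^e$ is bounded.

If $\fp\in S$, then $\fn_\fp=a_j\OO_\fp$, and we apply Lemma \ref{lem:line} with $\fb=\fp^e\fn$. If $\fp\notin S$ and $e=1$, then \eqref{eq:parity} applies to one of $a_i$ and $a_j$, and we use Lemma \ref{lem:line} for that coefficient with $\fb=\fp\fn$.

Suppose that $\fp\notin S$ and $e\ge2$. Replace $D_\fp$ by $ca_j(1+4\fp\OO_\fp)$, which lies in $Q(M_\fp)$ by the local square theorem \cite[63:1]{OMeara}. Remove $\fp$ from $T$, and leave the data at all other primes unchanged. This defines a new ideal $\fn'$, a new coset $\Gamma'$ and a new set $T'$, with $\fn'_\fp=4a_j\fp\OO_\fp$. By \eqref{eq:regular}, every element of $(\Gamma')_{T'}^+$ is $Q(u)$ for some $u\in M$. For such a $u$, the element $a_iw_i^2$ lies in $a_i\OO_\fp$, and it lies in the completion of $\fn'$ at every other prime by the last sentence of Proposition \ref{prop:polygonal}. We may thus apply Lemma \ref{lem:line} with an ideal $\fb$ satisfying $\Nm\fb/\Nm\fn'\ge4^{-d}(\Nm\fp)^{e-1}$. It follows that $(\Nm\fp)^{e-1}$ is bounded. As $e\le2(e-1)$, the claim is proved.

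For each of the finitely many triples $(K,m,n)$, the claim leaves only finitely many possibilities for the ideals $(a_i/a_1)\OO$. The squares of the units congruent to $1$ modulo $2(m-2)$ have finite index in $\OO^\times$. Hence only finitely many similarity classes occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{CE} W. K. Chan and A. G. Earnest, \emph{Discriminant bounds for spinor regular ternary quadratic lattices}, J. London Math. Soc. (2) \textbf{69} (2004), 545--561.

\bibitem{CI} W. K. Chan and M. I. Icaza, \emph{Positive definite almost regular ternary quadratic forms over totally real number fields}, Bull. London Math. Soc. \textbf{40} (2008), 1025--1037.

\bibitem{CO} W. K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, Contemp. Math. \textbf{587} (2013), 31--46.

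\bibitem{CR} W. K. Chan and J. Ricci, \emph{The representation of integers by positive ternary quadratic polynomials}, J. Number Theory \textbf{156} (2015), 75--94.

\bibitem{Dickson} L. E. Dickson, \emph{Ternary quadratic forms and congruences}, Ann. of Math. (2) \textbf{28} (1926/27), 333--341.

\bibitem{Earnest} A. G. Earnest, \emph{An application of character sum inequalities to quadratic forms}, Number theory (Halifax, 1994), CMS Conf. Proc. \textbf{15} (1995), 155--158.

\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Guy} R. K. Guy, \emph{Every number is expressible as the sum of how many polygonal numbers?}, Amer. Math. Monthly \textbf{101} (1994), 169--172.

\bibitem{HK} Z. He and B. Kane, \emph{Regular ternary polygonal forms}, arXiv preprint, May 2019.

\bibitem{JKS} W. C. Jagy, I. Kaplansky and A. Schiemann, \emph{There are $913$ regular ternary forms}, Mathematika \textbf{44} (1997), 332--341.

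\bibitem{KKOY} V. Kala, S. D. Kominers, M. Oller and P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem{KalaPark} V. Kala and D. Park, \emph{Regular quadratic lattices are rare over real quadratic fields}, arXiv:2611.27574.

\bibitem{BMKim} B. M. Kim, \emph{Universal octonary diagonal forms over some real quadratic fields}, Comment. Math. Helv. \textbf{75} (2000), 410--414.

\bibitem{KimPark} B. M. Kim and D. Park, \emph{Regular $m$-gonal forms}, arXiv:2011.02649.

\bibitem{MKim} M. Kim, \emph{Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.

\bibitem{McMullen} C. T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005), 711--734.

\bibitem{OMeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, Berlin, 1963.

\bibitem{Siegel} C. L. Siegel, \emph{Sums of $m$-th powers of algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 313--339.

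\bibitem{Watson} G. L. Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. (3) \textbf{12} (1962), 577--587.

\bibitem{Yatsyna} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239.

\end{thebibliography}

\end{document}
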